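\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbf{R}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[An elementary proof of the Frankl--F\"uredi conjecture]
{An elementary, dimension-free proof of the Tao--Vu small ball estimate
and the Frankl--F\"uredi conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tao and Vu bounded the probability that a random signed sum of vectors in
$\R^d$ falls in a unit ball, and deduced a conjecture of Frankl and F\"uredi
on the Littlewood--Offord problem. We give short, self-contained proofs of
both results. The tools are the Cauchy--Schwarz inequality and symmetric
chains; there is no Fourier analysis and no induction on the dimension.
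The argument shows that the conjectured formula holds as soon as the number
of vectors is large in terms of the radius alone.
\end{abstract}

\maketitle

\section{Introduction}

To a multiset $V=\{v_1,\dots,v_n\}$ in $\R^d$ we attach the random vector
$$X_V:=\xi_1v_1+\dots+\xi_nv_n,$$
the $\xi_i$ being independent uniform signs. Write $p_d(n,\Delta)$ for the
largest value of $\P(X_V\in B)$ when all $|v_i|\ge1$ and $B$ is a closed ball
of radius $\Delta$. The study of this quantity goes back to Littlewood and
Offord \cite{LO}. Throughout, we put
$$s:=\lfloor\Delta\rfloor+1,\qquad \rho:=\sqrt{(s-1)^2+1},$$
and $S(n,s)$ is the sum of the $s$ middle binomial coefficients of order $n$.

Taking all the $v_i$ equal to one unit vector shows that
$p_d(n,\Delta)\ge2^{-n}S(n,s)$. Erd\H os \cite{Erd} proved that equality holds
when $d=1$, and Kleitman \cite{Kle} proved it when $s=1$. In general, equality
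holds asymptotically.

\begin{theorem}[Frankl--F\"uredi \cite{FF}]\label{asym}
With $\Delta$ fixed and $n\to\infty$,
$$p_d(n,\Delta)=(1+o(1))\,2^{-n}S(n,s).$$
\end{theorem}

When $\Delta>\rho$, exact equality can fail; an example consists of $n-1$
copies of a unit vector and one unit vector perpendicular to it. Frankl and
F\"uredi \cite[Conjecture 5.2]{FF} predicted that it is eventually true below
this threshold. Tao and Vu confirmed the prediction.

\begin{theorem}[The Frankl--F\"uredi conjecture; Tao--Vu \cite{TV}]\label{exact}
Suppose that $s-1\le\Delta<\rho$. Then for all $n\ge n_0$,
$$p_d(n,\Delta)=2^{-n}S(n,s).$$
\end{theorem}

In \cite{FF,TV} the $o(1)$ term and $n_0$ depend on both $\Delta$ and $d$.
In our proofs they depend only on $\Delta$. Both theorems will be derived from
the following estimate.

\begin{theorem}\label{main}
Let $r,k\ge1$ be integers and let $V$ be a finite multiset in $\R^d$. Assume
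that for every linear subspace $H$ of dimension less than $r$, at least $k$
members of $V$ are at distance at least $1$ from $H$. Then every ball $B$ of
radius $R$ satisfies
$$\P(X_V\in B)\le C(r,R)\,k^{-r/2},$$
where $C(r,R)$ depends only on $r$ and $R$.
\end{theorem}

The case $r=d$, $R=1$ is the main estimate of Tao and Vu
\cite[Theorem 1.4]{TV}. For $k$ proportional to $n$ it is due to Hal\'asz
\cite{Hal}, and a version with general $k$ appears in Howard's notes on
lectures of Oskolkov \cite{How}. The proof in \cite{TV} (see also \cite{NV})
passes to the Fourier side by Ess\'een's inequality, applies H\"older's
inequality $d$ times, and estimates the resulting integral by induction on
$d$. To reach Theorem \ref{exact}, Tao and Vu then descend from $\R^d$ to a
line one dimension at a time. They treat $s\ge3$, and quote the cases $s=1,2$
from \cite{Kle,FF}.

Our proof of Theorem \ref{main} uses Cauchy--Schwarz to replace $V$ by many
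copies of $r$ linearly independent vectors. The sum is then a random walk on a
lattice whose points are at least $1$ apart, and it remains to count lattice
points. The case $r=2$ produces the required line in a single step. A count
along chains then gives Theorem \ref{exact} for every $s\ge1$.

Several of the ingredients are borrowed. Reducing to identical summands is
known as replication; see \cite[Corollaries 7.12, 7.13]{TVbook}. Ferber, Jain
and Zhao \cite{FJZ} combined it with a greedy choice of disjoint bases to prove
the analogue of Theorem \ref{main} for point probabilities, and this is the
closest precedent for Section \ref{sec-main}. They also replicate small ball
probabilities, using the Fourier transform and losing a factor $2^d$.
Replication by halving and doubling, without Fourier analysis, comes from the
balancing lemma of Ju\v skevi\v cius and Kurauskas \cite{JK}, again for point
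probabilities; Lemma \ref{double} is their basic step with a Gaussian weight.
From \cite{TV} we keep the condition \eqref{block} and the outline of Section
\ref{sec-ff}: find a line, and show that one vector with a short projection on
it lowers $s$ to $s-\frac12$. What we add is that the Gaussian weight and the
separation of the lattice suffice for the small ball estimate in any ambient
dimension, together with the chain argument that covers all $s$.

Section \ref{sec-ff} deduces Theorems \ref{asym} and \ref{exact} from Theorem
\ref{main}, which is proved in Sections \ref{sec-main} and \ref{sec-double}.

\section{Proof of Theorems \ref{asym} and \ref{exact}}\label{sec-ff}

In this section all asymptotic notation depends only on $\Delta$. By Stirling's
formula,
\begin{equation}\label{stirling}
2^{-n}S(n,s)=(s+o(1))\sqrt{2/(\pi n)}.
\end{equation}

Recall \cite{BTK} that the subsets of $[N]=\{1,\dots,N\}$ can be partitioned
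into \emph{symmetric chains} $C_a\subset C_{a+1}\subset\dots\subset C_{N-a}$,
where $|C_j|=j$. (To pass from $N$ to $N+1$, take two copies of each chain, add
$N+1$ to every set of the second copy, and move its top set to the first copy.)
There are $\binom N{\lfloor N/2\rfloor}$ chains, and a chain with $\ell$
members has $\min(\ell,s)$ of them in the $s$ middle levels. This gives
Erd\H os's bound \cite{Erd}: \emph{a family of subsets of $[N]$ with no $s+1$
nested members has size at most $S(N,s)$.}

Only upper bounds on $p_d(n,\Delta)$ are at issue. So let $n$ be large, let all
$|v_i|\ge1$, and suppose that a ball $B$ of radius $\Delta$ satisfies
\begin{equation}\label{large}
\P(X_V\in B)>2^{-n}S(n,s).
\end{equation}
Write $v_I:=\sum_{i\in I}v_i$ and
$\F:=\{I\subseteq[n]:2v_I-v_{[n]}\in B\}$. Then $\P(X_V\in B)=2^{-n}|\F|$, and
\begin{equation}\label{diam}
|v_J-v_I|\le\Delta\qquad\text{for all }I,J\in\F.
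\end{equation}

Let $\eps>0$ be a small constant depending only on $\Delta$. Apply Theorem
\ref{main} to the vectors $v_i/\eps$, with $r=2$, $R=\Delta/\eps$ and
$k=\lceil K\sqrt n\,\rceil$. If the constant $K$ is large, its conclusion
contradicts \eqref{stirling} and \eqref{large}, so its hypothesis must fail.
Hence there is a unit vector $u$ such that, after reordering, $v_1,\dots,v_N$
lie within $\eps$ of the line $\R u$, where $N=n-O(\sqrt n)$.

Replacing $v_i$ by $-v_i$ does not change the law of $X_V$. We may therefore
assume that $v_i\cdot u\ge0$ for all $i$, with $\F$ defined for this choice of
signs. For $i\le N$ we then have $v_i\cdot u\ge|v_i|-\eps$, so $v_i$ is within
$2\eps$ of $|v_i|u$. Consequently, if $z$ is a sum of $j$ of the vectors
$v_1,\dots,v_N$ and $t$ is the sum of their lengths, then
\begin{equation}\label{straight}
t\ge j\qquad\text{and}\qquad|z-tu|\le2\eps t.
\end{equation}

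\begin{proof}[Proof of Theorem \ref{asym}]
Choose $\eps$ with $(1-2\eps)s>\Delta$. By \eqref{straight}, a sum of $s$ or
more of $v_1,\dots,v_N$ is longer than $\Delta$. By \eqref{diam}, there are no
$s+1$ nested members of $\F$ that agree outside $[N]$. Erd\H os's bound and
\eqref{stirling} now give
$|\F|\le2^{n-N}S(N,s)=(1+o(1))S(n,s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Choose $\eps<\frac1{2s}$ with $\rho-2\eps(\rho+1)>\Delta$. We show that
\eqref{large} is impossible.

\smallskip
\emph{Case 1: $v_i\cdot u\ge1-\frac1{2s}$ for every $i\le n$.}
Then a sum of $s$ or more of the $v_i$ has length at least $\rho>\Delta$.
Indeed, for $s\ge2$ its inner product with $u$ is at least $s-\frac12\ge\rho$.
For $s=1$ we have $\rho=1$; a single $v_i$ has length at least $1$, and a sum
of two or more has inner product at least $1$ with $u$. By \eqref{diam}, $\F$
has no $s+1$ nested members. So $|\F|\le S(n,s)$, contrary to \eqref{large}.

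\smallskip
\emph{Case 2: some $v\in V$ has $0\le v\cdot u<1-\frac1{2s}$.}
This vector is not among $v_1,\dots,v_N$, so we may take $v=v_n$. For each
$T\subseteq\{N+1,\dots,n-1\}$ and each chain
$C_a\subset\dots\subset C_{N-a}$ in the partition for $[N]$, form the list
$$C_a\cup T,\quad C_a\cup T\cup\{n\},\quad
C_{a+1}\cup T,\quad C_{a+1}\cup T\cup\{n\},\quad\dots$$
These $2^{n-N-1}\binom N{\lfloor N/2\rfloor}$ lists partition the subsets of
$[n]$. We claim that each contains at most $2s-1$ members of $\F$.

Let $J$ come at least $2s-1$ places after $I$ in a list. Then
$v_J-v_I=z+\sigma v$, where $z$ is a sum of $j$ of the vectors $v_1,\dots,v_N$,
$\sigma\in\{1,0,-1\}$, and $2j+\sigma\ge2s-1$. Let $t\ge j$ be as in
\eqref{straight}. The three possibilities are
\begin{align*}
\sigma&=1: & t&\ge s-1, & |tu+v|^2&\ge t^2+1\ge\rho^2;\\
\sigma&=0: & t&\ge s,   & |tu|^2&\ge s^2\ge\rho^2;\\
\sigma&=-1:& t&\ge s,   & |tu-v|^2&\ge t^2-(2-\tfrac1s)t+1
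                                   =(t-1)^2+\tfrac ts\ge\rho^2.
\end{align*}
Thus $D:=|tu+\sigma v|\ge\rho$. Taking the inner product with $u$ also gives
$D\ge t-1$. By \eqref{straight},
$$|v_J-v_I|\ge D-2\eps t\ge D-2\eps(D+1)\ge\rho-2\eps(\rho+1)>\Delta.$$
So $I$ and $J$ are not both in $\F$, which proves the claim.

Summing over the lists, we obtain
$$\P(X_V\in B)\le\Big(s-\frac12\Big)2^{-N}\binom N{\lfloor N/2\rfloor}
=\Big(s-\frac12+o(1)\Big)\sqrt{2/(\pi n)}.$$
For large $n$ this contradicts \eqref{stirling} and \eqref{large}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-main}

We measure concentration with a Gaussian weight, setting
$$Q(V):=\sup_{x\in\R^d}\E\,e^{-|X_V-x|^2}.$$
Taking $x$ to be the center of $B$ gives $\P(X_V\in B)\le e^{R^2}Q(V)$.
Deleting vectors from $V$ cannot decrease $Q(V)$, as one sees by conditioning
on their signs.

Unions of multisets are taken with multiplicity, and $V^{(m)}$ denotes the
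union of $m$ copies of $V$. We use the following inequality, proved in the next
section.

\begin{lemma}[Doubling]\label{double}
For any finite multisets $U,W$ in $\R^d$,
$$Q(U\cup W)\le\max\big\{Q(U^{(2)}),\,Q(W^{(2)})\big\}.$$
\end{lemma}

The theorem is trivial if $k<r$. Otherwise let $m$ be the power of two with
$k/(2r)<m\le k/r$. Call $W=\{w_1,\dots,w_r\}$ a \emph{block} if
\begin{equation}\label{block}
\operatorname{dist}\big(w_i,\operatorname{span}\{w_1,\dots,w_{i-1}\}\big)\ge1
\qquad(1\le i\le r).
\end{equation}
We can pick $m$ disjoint blocks from $V$, one vector at a time: at each step
the hypothesis offers $k$ candidates, and fewer than $mr\le k$ vectors have
been used. Delete the rest of $V$.

Split the blocks into two groups of $m/2$. By Lemma \ref{double} we may discard
one group and duplicate the other without decreasing $Q$. This leaves $m/2$
blocks, each taken twice. Repeating the step leaves $m/4$ blocks, each taken
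four times, and so on. In the end
$$Q(V)\le Q(W^{(m)})$$
for a single block $W=\{w_1,\dots,w_r\}$.

Now $X_{W^{(m)}}=\eta_1w_1+\dots+\eta_rw_r$, where the $\eta_i$ are independent
sums of $m$ signs. Each $\eta_i$ takes any given value with probability at most
$2^{-m}\binom m{\lfloor m/2\rfloor}\le m^{-1/2}$, and the $w_i$ are linearly
independent. So $X_{W^{(m)}}$ lies in the lattice $\Lambda$ of integer
combinations of the $w_i$, and equals any given point with probability at most
$m^{-r/2}$. Hence
$$Q(W^{(m)})\le m^{-r/2}\sup_x\sum_{y\in\Lambda}e^{-|y-x|^2}.$$

Every nonzero point of $\Lambda$ has length at least $1$, by \eqref{block}
applied to its last nonzero coefficient. Thus the open balls of radius
$\frac12$ about the points of $\Lambda$ are disjoint. Comparing volumes in the
$r$-dimensional span of $W$, we see that any ball of radius $t$ contains at
most $(2t+1)^r$ points of $\Lambda$. Therefore
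$$\P(X_V\in B)\le e^{R^2}\Big(\frac{2r}k\Big)^{r/2}
\sum_{t=1}^\infty(2t+1)^re^{-(t-1)^2}.$$
The series converges and depends only on $r$, so the theorem follows. \qed

\section{Proof of Lemma \ref{double}}\label{sec-double}

For $a\in\R^d$ put $f_a(y):=(4/\pi)^{d/4}e^{-2|y-a|^2}$. Since
$2|y-a|^2+2|y-b|^2=|a-b|^2+|2y-a-b|^2$, we have the familiar identity
$\langle f_a,f_b\rangle=e^{-|a-b|^2}$ in $L^2(\R^d)$. Hence, if $Y$ and $Z$ are
independent random vectors with finitely many values,
$$\E\,e^{-|Y-Z|^2}=\langle\E f_Y,\E f_Z\rangle.$$
With $Y',Z'$ independent copies of $Y,Z$, the Cauchy--Schwarz inequality gives
$$\big(\E\,e^{-|Y-Z|^2}\big)^2\le\|\E f_Y\|^2\,\|\E f_Z\|^2
=\E\,e^{-|Y-Y'|^2}\cdot\E\,e^{-|Z-Z'|^2}.$$
Take $Y=X_U$ and $Z=x-X_W$, so that $Y-Z=X_{U\cup W}-x$. By the symmetry of the
signs, $Y-Y'$ and $Z-Z'$ have the laws of $X_{U^{(2)}}$ and $X_{W^{(2)}}$.
Taking the supremum over $x$ yields
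$Q(U\cup W)^2\le Q(U^{(2)})\,Q(W^{(2)})$, which implies the lemma. \qed

\end{document}
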